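\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\DS}{\textsc{Dominating Set}}
\newcommand{\eqis}{\equiv_{\mathrm{IS}}}
\newcommand{\eqds}{\equiv_{\mathrm{DS}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}

\title{Lower Bounds for Protrusion Replacement\\ without Crossover Gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen and Wulms [IPEC 2016] proved that every set of planar representatives for \IS{} or \DS{} with boundary size~$t$ contains a graph with $\Omega(2^t/\sqrt{4t})$ vertices, even if only planar graphs of pathwidth $t+O(1)$ have to be represented. Their proof encodes monotone Boolean functions in nonplanar graphs, which are then planarized using a $22$-vertex crossover gadget. We give a simpler proof, in which the encoding is a grid of triangles that is planar from the start. Each column of the grid forbids one subset of the boundary, and a monotonicity argument shows that the columns together compute the desired function. As a by-product, attaching one further column improves the lower bound to $\Omega(2^t)$.
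\end{abstract}

\section{Introduction}

Many preprocessing algorithms for graph problems work by \emph{protrusion replacement}~\cite{BFLPST}. They locate a piece of the input that meets the remainder in only $t$ vertices, and exchange it for a small \emph{representative} with the same behavior. The guarantees of such an algorithm depend on how large the representatives have to be. Garnero et al.~\cite{GPST} gave explicit upper bounds, which can be triple-exponential in~$t$. Jansen and Wulms~\cite{JW} showed that an exponential dependence on~$t$ cannot be avoided for \IS{} and \DS{} on planar graphs. The purpose of this paper is to give a short proof of their theorem.

\paragraph{Boundaried graphs and equivalence.}
All graphs are finite, simple, and undirected. A \emph{$t$-boundaried graph} has $t$ distinct \emph{boundary vertices}, labeled $1,\dots,t$. Given two such graphs $G$ and $F$, we form $G\oplus F$ from their disjoint union by merging boundary vertices with equal labels and discarding duplicate edges. Let $\alpha$ denote the maximum size of an independent set, and $\gamma$ the minimum size of a dominating set. We write $G\eqis H$ if
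\[
\alpha(G\oplus F)-\alpha(H\oplus F)
\]
takes the same value for all $t$-boundaried graphs~$F$. The relation $\eqds$ is defined in the same way using~$\gamma$. A \emph{representative} of a graph is any member of its equivalence class.

The main theorem of~\cite{JW} concerns sets of planar graphs that contain a representative of every planar $t$-boundaried graph of pathwidth $t+O(1)$. It states that such a set contains a graph with $\Omega(\log M(t))\ge\Omega(2^t/\sqrt{4t})$ vertices, where $M(t)$ is the number of monotone Boolean functions of $t$ variables. Since there are few small planar graphs, the task is to construct many nonequivalent ones.

Jansen and Wulms do so by writing a monotone function as a CNF formula and applying a reduction of Lokshtanov, Marx, and Saurabh~\cite{LMS}. They replace the resulting crossings by the $22$-vertex gadget of Garey, Johnson, and Stockmeyer~\cite{GJS}. An exchange argument, based on a table of optima for that gadget, shows that the behavior on the boundary survives. A graph searching strategy then bounds the pathwidth by $t+6$. Van Geffen et al.~\cite{GJKM} later gave a general planarization theorem for cutwidth, which offers a cleaner way to control the width. For \IS{} it relies on the same gadget.

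\paragraph{Our results.}
We prove the theorem for both problems (Theorems~\ref{thm:is} and~\ref{thm:ds}) without a planarization step. In the reduction of~\cite{LMS}, variables are paths and clauses are chains of triangles. The crossings arise from the edges that connect the two. Our first idea is to route each variable \emph{through} its triangle, entering at one vertex and leaving at the other two, or the other way around. The chain of triangles then forbids exactly one truth assignment, and nothing crosses. These rows transmit values imperfectly: a variable may drop from true to false between two columns, and an assignment could use this to evade the column that forbids it. Our second idea is to order the columns by decreasing size of the forbidden set. Then an evading assignment is always caught by a later column.

The rest of the strategy is that of~\cite{JW}: using monotone functions, testing boundary behavior with pendant vertices, counting small planar graphs, and passing to \DS{} by a folklore reduction. We prove all of these steps here. Apart from a standard estimate for binomial coefficients, the only result we import is that there are $2^{O(n)}$ unlabeled planar graphs on $n$ vertices.

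The same grid also yields the stronger bound $\Omega(2^t)$ (Theorem~\ref{thm:sharp}), which to our knowledge is new.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:grid} contains the construction. The lower bound is derived for \IS{} in Section~\ref{sec:is} and for \DS{} in Section~\ref{sec:ds}. Section~\ref{sec:sharp} gives the improvement to $\Omega(2^t)$ and is not needed for the theorem of Jansen and Wulms.

\section{Preliminaries}\label{sec:prelim}

Throughout, $t\ge2$ and $[t]=\{1,\dots,t\}$. Logarithms are binary, and $S\oplus T$ denotes the symmetric difference when $S$ and $T$ are sets. A \emph{down-set} is a family of subsets of $[t]$ that is closed under taking subsets. Down-sets are the zero sets of monotone Boolean functions, so there are $M(t)$ of them. Different collections of $\lfloor t/2\rfloor$-element sets generate different down-sets, and hence
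\begin{equation}\label{eq:dedekind}
\log M(t)\ \ge\ \binom{t}{\lfloor t/2\rfloor}\ \ge\ \frac{2^t}{\sqrt{4t}}.
\end{equation}

\paragraph{Graphs.}
A graph has \emph{pathwidth} at most $w$ if there is a sequence of vertex sets (\emph{bags}) of size at most $w+1$ such that each edge lies within a bag, and each vertex occurs in a nonempty interval of bags.

For a $t$-boundaried graph $G$ and $S\subseteq[t]$, an \emph{$S$-solution} is an independent set of $G$ whose boundary vertices all have labels in~$S$. Let $\alpha_S(G)$ be the maximum size of an $S$-solution. Let $F_S$ consist of $t$ pairwise nonadjacent boundary vertices, together with one leaf attached to each boundary vertex whose label is not in~$S$. This is a variant of the indicator graphs of~\cite{JW}.

\begin{proposition}\label{prop:test}
If $G\eqis H$, then $\alpha_S(G)-\alpha_S(H)$ does not depend on~$S$.
\end{proposition}
\begin{proof}
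Some maximum independent set of $G\oplus F_S$ contains all the added leaves, because a leaf can always replace its neighbor. Hence $\alpha(G\oplus F_S)=\alpha_S(G)+t-|S|$, and likewise for~$H$. Subtract the two equations.
\end{proof}

\section{Defining planar graphs that forbid given sets}\label{sec:grid}

\begin{definition}\label{def:grid}
Let $\T=(T_1,\dots,T_m)$ be a nonempty list of subsets of $[t]$. The graph $G_\T$ has rows $i\in[t]$ and columns $j\in[m]$, and is built as follows (see Figure~\ref{fig:cell}).
\begin{enumerate}
\item For each $(i,j)$, create an edge $\{p_{i,j},q_{i,j}\}$, called a \emph{link}, and a triangle $\{u_{i,j},v_{i,j},w_{i,j}\}$, called a \emph{cell}. Delete $u_{1,j}$ and $w_{t,j}$ from the first and last cell of each column.
\item Split each cell into a left part $L_{i,j}$ and a right part $R_{i,j}$. If $i\notin T_j$, then $v_{i,j}$ alone forms the left part. If $i\in T_j$, then $v_{i,j}$ alone forms the right part.
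\item Join $q_{i,j}$ to all vertices of $L_{i,j}$. For $j<m$, join $p_{i,j+1}$ to all vertices of $R_{i,j}$.
\item For $i<t$, join $w_{i,j}$ to $u_{i+1,j}$.
\end{enumerate}
The boundary vertex with label $i$ is $p_{i,1}$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,dot/.style={circle,fill,inner sep=1.5pt}]
\begin{scope}
\node[dot,label=above:{$p_{i,j}$}] (p) at (-3,0) {};
\node[dot,label=below:{$q_{i,j}$}] (q) at (-2,0) {};
\node[dot,label=above right:{$u_{i,j}$}] (u) at (0,1) {};
\node[dot,label=below right:{$w_{i,j}$}] (w) at (0,-1) {};
\node[dot,label=above left:{$v_{i,j}$}] (v) at (-1,0) {};
\node[dot,label=right:{$p_{i,j+1}$}] (r) at (2,0) {};
\draw (p)--(q)--(v)--(u)--(w)--(v) (u)--(r)--(w);
\draw (u)--(0,1.9) (w)--(0,-1.9);
\node at (0,-2.4) {$i\notin T_j$};
\end{scope}
\begin{scope}[xshift=8cm]
\node[dot,label=above:{$p_{i,j}$}] (p) at (-3,0) {};
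\node[dot,label=below:{$q_{i,j}$}] (q) at (-2,0) {};
\node[dot,label=above right:{$u_{i,j}$}] (u) at (0,1) {};
\node[dot,label=below right:{$w_{i,j}$}] (w) at (0,-1) {};
\node[dot,label=above right:{$v_{i,j}$}] (v) at (1,0) {};
\node[dot,label=right:{$p_{i,j+1}$}] (r) at (2,0) {};
\draw (p)--(q)--(u)--(w)--(q) (u)--(v)--(w) (v)--(r);
\draw (u)--(0,1.9) (w)--(0,-1.9);
\node at (0,-2.4) {$i\in T_j$};
\end{scope}
\end{tikzpicture}
\caption{The two possibilities at position $(i,j)$. The vertical edges lead to $w_{i-1,j}$ and $u_{i+1,j}$.}
\label{fig:cell}
\end{figure}

\begin{lemma}\label{lem:structure}
The graph $G_\T$ is planar and has pathwidth at most $t+5$.
\end{lemma}
\begin{proof}
Arrange the cells in a $t\times m$ grid. As in Figure~\ref{fig:cell}, draw each cell and its edges from step~3 in its own rhombus, with left, top, right, and bottom corners $q_{i,j}$, $u_{i,j}$, $p_{i,j+1}$, $w_{i,j}$. Put $v_{i,j}$ in the left half if $i\notin T_j$, and in the right half otherwise. The links run horizontally and the edges of step~4 run vertically in the gaps between the rhombi, so no edges cross.

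Number the positions column by column, writing $k=(j-1)t+i$ for $(i,j)$. For $k=1,\dots,tm$ take the bag
\[
\{q_k,u_k,v_k,w_k,u_{k+1}\}\cup\{p_k,p_{k+1},\dots,p_{k+t}\},
\]
omitting vertices that do not exist. It has at most $t+6$ vertices and contains all edges created for position~$k$. Each vertex occurs in an interval of bags.
\end{proof}

The links and cells partition the vertices of $G_\T$ into $2tm$ cliques. Hence an independent set has at most $2tm$ vertices, with equality exactly when it meets every link and every cell. In that case we call it \emph{full}. For an independent set $I$, define its \emph{state} in column $j$ as
\[
X_j:=\{i\in[t] : I\cap L_{i,j}\neq\emptyset\}.
\]
By step~2, if $I$ meets the cell at $(i,j)$, then
\begin{equation}\label{eq:v}
v_{i,j}\in I\iff i\in X_j\oplus T_j.
\end{equation}

\begin{lemma}\label{lem:states}
For each $S\subseteq[t]$, the following holds in $G_\T$.
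\begin{enumerate}
\item If $S$ does not occur in $\T$, there is a full $S$-solution with $X_1=\dots=X_m=S$.
\item Every full $S$-solution satisfies $S\supseteq X_1\supseteq\dots\supseteq X_m$, and $X_j\ne T_j$ for all~$j$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(1)} In each column $j$, take $p_{i,j}$ for $i\in S$ and $q_{i,j}$ for $i\notin S$. Fix some $h\in S\oplus T_j$. From the cell in row $i$, take $v_{i,j}$ if $i\in S\oplus T_j$. Otherwise take $w_{i,j}$ if $i<h$ and $u_{i,j}$ if $i>h$. This avoids the deleted vertices, and never takes both $w_{i,j}$ and $u_{i+1,j}$. By step~2, the chosen vertex lies in $L_{i,j}$ exactly when $i\in S$. So a row in $S$ uses only $p$-vertices and left parts, and any other row uses only $q$-vertices and right parts. No edge of step~3 therefore has both ends chosen, and we have the required $S$-solution.

\textbf{(2)} Let $I$ be a full $S$-solution and let $i\in X_j$. Then $q_{i,j}\notin I$, so $p_{i,j}\in I$. For $j=1$ this gives $i\in S$. For $j>1$ it shows that $I$ avoids $R_{i,j-1}$, so $i\in X_{j-1}$.

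Suppose that $X_j=T_j$. By~\eqref{eq:v}, the set $I$ contains no $v$-vertex of column~$j$. It therefore contains $t$ vertices of the path $w_{1,j},u_{2,j},w_{2,j},\dots,u_{t,j}$. This path has only $2t-2$ vertices, so $I$ is not independent, a contradiction.
\end{proof}

For a nonempty down-set $\D$, let $G_\D$ be the graph $G_\T$ for a list $\T$ that contains each member of $\D$ once, in order of nonincreasing size.

\begin{lemma}\label{lem:downset}
The graph $G_\D$ has a full $S$-solution if and only if $S\notin\D$.
\end{lemma}
\begin{proof}
\textbf{($\Leftarrow$)} This is Lemma~\ref{lem:states}(1).

\textbf{($\Rightarrow$)} Suppose there is a full $S$-solution with $S\in\D$, and apply Lemma~\ref{lem:states}(2). Each state $X_j$ is a subset of $S$, so it belongs to $\D$; say $X_j=T_{k_j}$. A proper subset of a set comes later in the list, which gives $1\le k_1\le\dots\le k_m\le m$. We also have $k_j\ne j$ for all~$j$. Hence $k_1>1$, and $k_j>j$ implies $k_{j+1}>j+1$. By induction $k_m>m$, a contradiction.
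\end{proof}

\section{Lower bound for Independent Set}\label{sec:is}

We use the following known bound~\cite{Turan}: there is a constant $c$ such that, for all $n\ge1$, there are at most $c^n$ nonisomorphic planar graphs with at most $n$ vertices.

\begin{theorem}[Jansen and Wulms~\cite{JW}]\label{thm:is}
Let $t$ be sufficiently large. Let $\mathcal R_t$ be a set of planar $t$-boundaried graphs that contains a representative under $\eqis$ of every planar $t$-boundaried graph of pathwidth at most $t+5$. Then some graph in $\mathcal R_t$ has $\Omega(\log M(t))\ge\Omega(2^t/\sqrt{4t})$ vertices.
\end{theorem}
\begin{proof}
Consider the $M(t)-2$ nonempty down-sets $\D$ with $[t]\notin\D$. By Lemma~\ref{lem:downset},
\begin{equation}\label{eq:recover}
\D=\{S\subseteq[t] : \alpha_S(G_\D)<\alpha_{[t]}(G_\D)\}.
\end{equation}
The right-hand side depends only on the equivalence class of $G_\D$, by Proposition~\ref{prop:test}. The graphs $G_\D$ are therefore pairwise nonequivalent. By Lemma~\ref{lem:structure}, they have $M(t)-2$ nonisomorphic representatives in $\mathcal R_t$.

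Let $n$ be the largest number of vertices among these representatives. A graph with at most $n$ vertices can be given a labeled boundary in at most $t!\binom nt\le t^t2^n$ ways. Hence $M(t)-2\le t^t(2c)^n$, that is,
\begin{equation}\label{eq:count}
n\ \ge\ \frac{\log(M(t)-2)-t\log t}{\log(2c)}.
\end{equation}
By~\eqref{eq:dedekind} we have $t\log t=o(\log M(t))$, and the theorem follows.
\end{proof}

The graphs $G_\D$ are told apart by the graphs $F_S$ alone. Gluing on $F_S$ only attaches leaves, which preserves planarity and adds at most one to the pathwidth. So, as in~\cite{JW}, the bound persists if a replacement only has to be correct inside planar graphs of pathwidth $t+O(1)$.

\section{Transferring the lower bound to Dominating Set}\label{sec:ds}

Let $G^\triangle$ arise from $G$ by adding, for each edge, a new vertex adjacent to its two ends. The boundary stays the same. This operation preserves planarity, since each new vertex can be drawn next to its edge. It raises the pathwidth by at most one: for each edge, duplicate an original bag containing it, and put the new vertex in the duplicate.

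\begin{proposition}\label{prop:ds}
Let $G$ and $H$ be $t$-boundaried graphs without isolated vertices. If $G^\triangle\eqds H^\triangle$, then $\alpha_S(G)-\alpha_S(H)$ does not depend on~$S$.
\end{proposition}
\begin{proof}
In $G^\triangle\oplus F_S$, each vertex outside $V(G)$ has a neighbor in $V(G)$ that dominates everything it dominates. So some minimum dominating set lies in $V(G)$. A set $Z\subseteq V(G)$ dominates the vertices outside $V(G)$ exactly when it meets every edge of $G$ and contains every boundary vertex with label outside~$S$. This says that $V(G)\setminus Z$ is an $S$-solution. Such a set $Z$ also dominates $V(G)$, because $G$ has no isolated vertices. Hence $\gamma(G^\triangle\oplus F_S)=|V(G)|-\alpha_S(G)$, and likewise for~$H$. Subtract the two equations.
\end{proof}

\begin{theorem}[Jansen and Wulms~\cite{JW}]\label{thm:ds}
Theorem~\ref{thm:is} also holds for $\eqds$, with pathwidth $t+6$ in place of $t+5$.
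\end{theorem}
\begin{proof}
The graphs $G_\D$ have no isolated vertices. By~\eqref{eq:recover} and Proposition~\ref{prop:ds}, the $M(t)-2$ graphs $G_\D^\triangle$ are pairwise nonequivalent under $\eqds$. They are planar and have pathwidth at most $t+6$, so the count~\eqref{eq:count} applies.
\end{proof}

\section{Removing the square root}\label{sec:sharp}

To obtain more classes, we attach a column that rewards a final state $Y$ with $\lfloor|Y|/2\rfloor$ extra vertices. For a state of even size, dropping an element is then always penalized. This lets us forbid an arbitrary family of even-size sets. The column uses the familiar fact that matchings in a chain of triangles detect parity.

Let $K$ consist of triangles $\{x_i,y_i,z_i\}$ for $i\in[t]$, edges $\{z_i,x_{i+1}\}$ for $i<t$, and a pendant edge $e_i$ at each~$y_i$. The independent sets of its line graph are the matchings of~$K$. For a nonempty list $\T$, let $H_\T$ be the disjoint union of $G_\T$ and the line graph of $K$, together with new vertices $p_{i,m+1}$ for $i\in[t]$, where $p_{i,m+1}$ is joined to $e_i$ and to all of $R_{i,m}$. We regard $\{p_{i,m+1},e_i\}$ as one more link in row~$i$. There are now $N:=2tm+t$ links and cells.

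\begin{lemma}\label{lem:parity}
The graph $H_\T$ is planar and has pathwidth at most $t+5$. If all sets in $\T$ have even size, then
\[
\alpha_S(H_\T)\le N+t+\lfloor|S|/2\rfloor,
\]
with equality if and only if $S$ does not occur in~$\T$.
\end{lemma}
\begin{proof}
Draw $K$ as a vertical chain to the right of the grid, with its pendant edges pointing left. As $K$ has maximum degree three, its line graph can be drawn without crossings by joining the midpoints of edges around each vertex. The vertices $e_1,\dots,e_t$ then face the grid in this order, so $H_\T$ is planar. For the pathwidth, use the bags of Lemma~\ref{lem:structure}, now including the vertices $p_{i,m+1}$, and append $t$ further bags. The $i$-th of these contains $p_{1,m+1},\dots,p_{t,m+1}$ and the at most six edges of $K$ that touch the $i$-th triangle.

For $Y\subseteq[t]$, the vertices $x_i,z_i$ ($i\in[t]$) and $y_i$ ($i\in Y$) induce a subgraph of $K$ that has $2t+|Y|$ vertices and a Hamiltonian path. Its maximum matchings thus have size $t+\lfloor|Y|/2\rfloor$.

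\textbf{($\ge$)} Suppose $S$ does not occur in $\T$. Extend the solution of Lemma~\ref{lem:states}(1) by $p_{i,m+1}$ for $i\in S$, by $e_i$ for $i\notin S$, and by such a maximum matching for $Y=S$. The result is an $S$-solution of size $N+t+\lfloor|S|/2\rfloor$.

\textbf{($\le$)} Let $I$ be an $S$-solution that misses exactly $r$ of the links and cells, and let $Y:=\{i: e_i\notin I\}$. Then
\[
|I|\le N-r+t+\lfloor|Y|/2\rfloor.
\]
If $i\in Y$ and $I$ misses no link or cell of row $i$, then $p_{i,m+1}\in I$. Following the row to the left, as in Lemma~\ref{lem:states}(2), gives $i\in X_m,\dots,i\in X_1$ and finally $i\in S$. Hence $|Y|\le|S|+r$, and so $|I|\le N+t+\lfloor(|S|-r)/2\rfloor$. This proves the inequality.

It remains to show that the inequality is strict when $S=T_j$ for some~$j$, in which case $|S|$ is even. For $r\ge1$ this follows from the last bound. For $r=0$ we have $Y\subseteq X_j\subseteq S$ and $X_j\ne S$ by Lemma~\ref{lem:states}(2), so $\lfloor|Y|/2\rfloor<|S|/2$.
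\end{proof}

\begin{theorem}\label{thm:sharp}
In Theorems~\ref{thm:is} and~\ref{thm:ds}, the set $\mathcal R_t$ contains a graph with $\Omega(2^t)$ vertices.
\end{theorem}
\begin{proof}
Choose one list $\T$ for each of the $2^{2^{t-1}}-1$ nonempty families of even-size subsets of~$[t]$. The set $\{1\}$ occurs in none of them. So by Lemma~\ref{lem:parity}, a set $S$ occurs in $\T$ exactly when $\alpha_S(H_\T)-\alpha_{\{1\}}(H_\T)<\lfloor|S|/2\rfloor$. The graphs $H_\T$ have no isolated vertices. By Propositions~\ref{prop:test} and~\ref{prop:ds}, they are pairwise nonequivalent under $\eqis$, and the graphs $H_\T^\triangle$ are pairwise nonequivalent under $\eqds$. Now apply~\eqref{eq:count} with $2^{2^{t-1}}-1$ in place of $M(t)-2$.
\end{proof}

\section{Conclusion}

We derived the lower bound of Jansen and Wulms from a planar grid of triangles, and strengthened it to $\Omega(2^t)$ with one additional column.

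For \IS{}, the number of classes we obtain is optimal up to a constant factor. Jansen and Wulms~\cite{JW} showed that the classes of $\eqis$ on all $t$-boundaried graphs correspond to the integer-valued functions $f$ on subsets of $[t]$ with $f(\emptyset)=0$ and $f(S)\le f(S\cup\{i\})\le f(S)+1$. These are known as rank functions of the Boolean lattice, and Galvin~\cite{Galvin} proved that there are $(2e+o(1))\,2^{2^{t-1}}$ of them. The choice of values in Lemma~\ref{lem:parity} follows the standard family of $2^{2^{t-1}}$ rank functions described in~\cite{Galvin}, with the roles of even and odd sets exchanged. It follows that a constant fraction of all classes of $\eqis$ contain a planar graph of pathwidth at most $t+5$. A lower bound beyond $\Omega(2^t)$ for planar representatives would therefore need a different argument than counting classes.

\end{document}
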